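\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}

\title[A Short Existence Proof for Two Charges on the Line]{A Short Existence Proof for the\\ Electrodynamic Two-Body Problem\\ on the Straight Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Point charges in direct electrodynamic interaction obey the Fokker-Schwarzschild-Tetrode (FST) equations, whose advanced and retarded arguments are state-dependent and unbounded. For two like charges on a line, Deckert and Hinrichs proved that these equations can be solved on a half-line for data given at finite times. We give a short proof of their theorem, including its regularity statement. We cut off the force and the velocities, apply the Schauder-Tychonoff theorem, and remove the cutoffs with one energy inequality. The argument needs no homotopy, no weighted norms, and no information on the asymptotic motion. It also yields their global existence theorems for the Synge equations and for an FST toy model.
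\end{abstract}

\maketitle

\section{Introduction and Main Results}

In the action-at-a-distance form of electrodynamics studied by Wheeler and Feynman \cite{WF1,WF2}, two charges interact wherever their world lines are joined by a light ray. The force at a given instant therefore depends on both the past and the future of the motion. We consider two like charges on a line, with positions $a(t)$ and $b(t)$, and set the speed of light to one. Their equations of motion are
\begin{equation}\label{WF}
\begin{split}
\ddt\left(\frac{\dot a(t)}{\sqrt{1-\dot a(t)^2}}\right)
&=\kappa_a\sum_\pm\epsilon_\pm\,\frac{1\mp\dot b(t_2^\pm)}{1\pm\dot b(t_2^\pm)}\,\frac1{(a(t)-b(t_2^\pm))^2}\,,\\
\ddt\left(\frac{\dot b(t)}{\sqrt{1-\dot b(t)^2}}\right)
&=-\kappa_b\sum_\pm\epsilon_\pm\,\frac{1\pm\dot a(t_1^\pm)}{1\mp\dot a(t_1^\pm)}\,\frac1{(a(t_1^\pm)-b(t))^2}\,,
\end{split}
\end{equation}
where $\kappa_a,\kappa_b>0$ and the advanced ($+$) and retarded ($-$) times solve
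\begin{equation}\label{times}
t_1^\pm=t\pm|a(t_1^\pm)-b(t)|\,,\qquad t_2^\pm=t\pm|a(t)-b(t_2^\pm)|\,.
\end{equation}
It is part of the notion of a solution that $|\dot a|,|\dot b|<1$, that these times exist (they are then unique), and that no denominator vanishes. The choice $\epsilon_\pm=\frac12$ gives the FST equations, and $\epsilon_-=1$, $\epsilon_+=0$ gives the Synge equations.

Driver \cite{Driver2} proved existence and uniqueness of symmetric FST solutions for identical charges that are at rest and far apart at time zero. Bauer \cite{Bauer} constructed global solutions on the line from asymptotic data. Extended charges in three space dimensions were treated on finite time intervals in \cite{BDD}. The work closest to ours is that of Deckert and Hinrichs \cite{DH}, who prescribe data at finite times without any smallness condition. Their main result, stated next, was later used in \cite{BDDH} to derive Bauer's theorem anew. Our purpose is to give it a simpler proof.

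\begin{theorem}[FST equations; {\cite[Theorem 1.1]{DH}}]\label{thm:FST}
Let $\epsilon_\pm=\frac12$, $a_0\in\R$, and $|\dot a_0|<1$. Let $b_0\in C^1([T^-,T^+])$ satisfy $b_0<a_0$, $\|\dot b_0\|_\infty<1$, and $T^\pm=\pm(a_0-b_0(T^\pm))$.
\begin{enumerate}
\item[a)] There are $a\in C^2([0,\infty[)$ and $b\in C^1([T^-,\infty[)\cap C^2(]T^+,\infty[)$ with
\[
a(0)=a_0\,,\qquad\dot a(0)=\dot a_0\,,\qquad b|_{[T^-,T^+]}=b_0
\]
that solve the first equation in \eqref{WF} for $t\ge0$ and the second for $t\ge T^+$. At the endpoints the derivatives are taken from the right.
\item[b)] Suppose $b_0\in C^{1+n}$ with $n\ge0$, and let $(a,b)$ be any solution as in a). Put $\sigma_0:=0$, $\tau_0:=T^+$, $\sigma_{k+1}:=t_1^+(\tau_k)$, and $\tau_{k+1}:=t_2^+(\sigma_{k+1})$. Then
\[
a\in C^{2+n+2k}(]\sigma_k,\sigma_{k+1}[)\,,\qquad b\in C^{3+n+2k}(]\tau_k,\tau_{k+1}[)\qquad(k\ge0)\,.
\]
In addition, $a$ has $2k$ derivatives at $\sigma_k$ for $k\ge1$, and $b$ has $2k+1$ derivatives at $\tau_k$ for $k\ge0$.
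\end{enumerate}
\end{theorem}

The version for the past half-line follows by the reflection $t\mapsto-t$.

The proof in \cite{DH} applies the Leray-Schauder theorem in a norm that controls velocities and weighted accelerations on the whole half-line. For this, one has to show that the charges separate at a definite rate and that their accelerations decay, uniformly along a homotopy to suitable reference trajectories. Continuity and compactness then require two long weighted estimates.

Two observations let us omit these steps. First, without the absolute values, \eqref{times} defines the delays for every pair of trajectories with speeds bounded away from one, even if they cross. After a cutoff, the equations thus define a self-map of a convex set of bounded, equicontinuous velocities. Second, although the delays are unbounded, this map is continuous for \emph{locally} uniform convergence, and in that topology the set is compact. A fixed point therefore exists before anything is known about the dynamics. It remains to check that it never reaches the cutoffs.

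For this check we keep one ingredient of \cite{DH}, the monotonicity of an energy in a moving frame. It appears in the proof of their Proposition 2.1, which builds on \cite{Bauer}, and we derive it in Lemma~\ref{lem:energy}. Part b) rests, as in \cite{DH}, on the gain of one derivative in \eqref{WF}, arranged here as a single induction. Truncation and the use of the Schauder-Tychonoff theorem on unbounded intervals are standard devices for ordinary differential equations.

The same method gives the other two existence theorems of \cite{DH}. The first concerns retarded interaction; see \cite{Driver1,CMV} for earlier results with instantaneous data.

\begin{theorem}[Synge equations; {\cite[Theorem 1.2]{DH}}]\label{thm:Synge}
Let $\epsilon_-=1$ and $\epsilon_+=0$. For all real numbers $a_0>b_0$ and $\dot a_0,\dot b_0\in\,]-1,1[$, the system \eqref{WF}-\eqref{times} has a solution $a,b\in C^\infty(\R)$ with $(a,\dot a,b,\dot b)(0)=(a_0,\dot a_0,b_0,\dot b_0)$.
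\end{theorem}

The second concerns the time-symmetric model without velocity factors,
\begin{equation}\label{toy}
\ddt\frac{\dot a}{\sqrt{1-\dot a^2}}=\sum_\pm\frac1{(a(t)-b(t_2^\pm))^2}\,,\qquad
\ddt\frac{\dot b}{\sqrt{1-\dot b^2}}=-\sum_\pm\frac1{(a(t_1^\pm)-b(t))^2}\,.
\end{equation}

\begin{theorem}[FST toy model; {\cite[Theorem 1.3]{DH}}]\label{thm:toy}
The conclusion of Theorem~\ref{thm:Synge} also holds with \eqref{toy} in place of \eqref{WF}.
\end{theorem}

Section~\ref{sec:FST} contains the complete proof of Theorem~\ref{thm:FST}, and Sections~\ref{sec:Synge} and~\ref{sec:toy} adapt it to the other two cases. We do not revisit the asymptotic estimates or the uniqueness criterion of \cite{DH}.

\section{Proof of Theorem~\ref{thm:FST}}\label{sec:FST}

Apart from elementary analysis, we use only the following result.

\begin{theorem}[Schauder-Tychonoff \cite{Tychonoff}]\label{thm:ST}
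A continuous map from a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.
\end{theorem}

Our space is $C(\R,\R^2)$ with the metrizable topology of locally uniform convergence. To treat both charges at once, write $x_1:=a$, $x_2:=-b$, $v_i:=\dot x_i$, $\kappa_1:=\kappa_a$, $\kappa_2:=\kappa_b$, and let $\{i,j\}=\{1,2\}$ throughout. We replace \eqref{times} by the signed version
\begin{equation}\label{signed}
t_j^\pm=t\pm r_i^\pm(t)\,,\qquad r_i^\pm(t):=x_i(t)+x_j(t_j^\pm)\,,
\end{equation}
and put $u_i^\pm:=v_j\circ t_j^\pm$. Wherever $r_i^\pm>0$, these times agree with those of \eqref{times}, and the $i$-th equation in \eqref{WF} reads
\begin{equation}\label{eom}
\dot v_i=\kappa_i(1-v_i^2)^{\frac32}\sum_\pm\epsilon_\pm\,\frac{1\pm u_i^\pm}{1\mp u_i^\pm}\,\frac1{(r_i^\pm)^2}\,.
\end{equation}

\begin{lemma}\label{lem:times}
Let $x_1,x_2\in C^1(\R)$ with $|v_1|,|v_2|\le V<1$. Then \eqref{signed} defines increasing $C^1$-diffeomorphisms $t_j^\pm$ of $\R$ with inverses $t_i^\mp$, and
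\[
r_i^\pm=r_j^\mp\circ t_j^\pm\,,\qquad\dot r_i^\pm=\frac{v_i+u_i^\pm}{1\mp u_i^\pm}\,.
\]
\end{lemma}

\begin{proof}
The maps $\id\pm x_1$ and $\id\pm x_2$ have slope at least $1-V$, and \eqref{signed} says
\begin{equation}\label{explicit}
t_j^\pm=(\id\mp x_j)^{-1}\circ(\id\pm x_i)\,.
\end{equation}
This gives all claims but the last. It also gives $\dot t_j^\pm=(1\pm v_i)/(1\mp u_i^\pm)$, which we insert into $\dot r_i^\pm=\pm(\dot t_j^\pm-1)$.
\end{proof}

We now set up the fixed-point problem. Charge $i$ has to obey its equation from time $\theta_i$ on, where $\theta_1:=0$ and $\theta_2:=T^+$. Put $v_1^0:=\dot a_0$ and $v_2^0:=-\dot b_0$, extended by constants to continuous functions on $\R$, and let
\[
w:=\max(|\dot a_0|,\|\dot b_0\|_\infty)<1\,.
\]
The cutoffs $V\in\,]w,1[$ and $\delta>0$ will be fixed in Proposition~\ref{prop:FST}. With $L:=\frac{2\max(\kappa_1,\kappa_2)}{(1-V)\delta^2}$ we define
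\[
K:=\bigl\{v\in C(\R,[-w,V]^2)\bigm| v_i=v_i^0\text{ on }]-\infty,\theta_i],\ v_i\text{ is $L$-Lipschitz on }[\theta_i,\infty[\,\bigr\}\,.
\]
To $v\in K$ we associate the primitives $x_i$ with $x_1(0)=a_0$ and $x_2(0)=-b_0(0)$; note that $T^-<0<T^+$. Then $x_2=-b_0$ on $[T^-,T^+]$, so the hypothesis on $T^\pm$ and Lemma~\ref{lem:times} give
\begin{equation}\label{corners}
t_2^\pm(0)=T^\pm\,,\qquad t_1^-(T^+)=0\,,\qquad t_1^+(T^+)>t_1^+(T^-)=0\,.
\end{equation}
Let $F_i(v)$ be the right-hand side of \eqref{eom} with $r_i^\pm$ replaced by $\max(r_i^\pm,\delta)$. It is a continuous function of $t$ with values in $[0,L]$. Hence
\[
H_i(v)(t):=\begin{cases}
v_i^0(t)&\text{for }t\le\theta_i\,,\\[2pt]
\min\Bigl(V,\ v_i^0(\theta_i)+\int_{\theta_i}^tF_i(v)(s)\,\mathrm ds\Bigr)&\text{for }t\ge\theta_i
\end{cases}
\]
defines a map $H:K\to K$.

Its fixed points are controlled by the following quantity. Up to a constant factor, it is the energy of charge $i$ in a frame moving with velocity $c\in\,]-1,1[$:
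\[
E_i^c:=\frac{1-cv_i}{\sqrt{1-v_i^2}}+\kappa_i\sum_\pm\epsilon_\pm\frac{1\mp c}{r_i^\pm}\,.
\]

\begin{lemma}\label{lem:energy}
In the setting of Lemma~\ref{lem:times}, suppose that $r_i^\pm>0$ and \eqref{eom} hold on an interval for one index $i$. Then, on that interval,
\[
\dot E_i^c=-\kappa_i\sum_\pm\epsilon_\pm\,\frac{1\mp v_i}{1\mp u_i^\pm}\,\frac{u_i^\pm+c}{(r_i^\pm)^2}\,.
\]
\end{lemma}

\begin{proof}
The first term of $E_i^c$ has derivative $(v_i-c)(1-v_i^2)^{-3/2}\dot v_i$. Insert \eqref{eom} and the formula for $\dot r_i^\pm$, and use the identity
\[
(v-c)(1\pm u)-(1\mp c)(v+u)=-(1\mp v)(u+c)\,.\qedhere
\]
\end{proof}

Every $v\in K$ satisfies $u_i^\pm\ge-w$. Thus $E_i^w$ cannot increase while charge $i$ obeys its true equation of motion, whether or not the other charge does. This allows us to argue forward in time, one charge after the other, despite the advanced terms.

\begin{proposition}\label{prop:FST}
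The cutoffs can be chosen such that every fixed point of $H$ satisfies $v_i<V$ and $r_i^\pm>\delta$ on $[\theta_i,\infty[$ for $i=1,2$.
\end{proposition}

\begin{proof}
Starting from $d_0:=\min(T^+,-T^-)$, define for $i=1,2$
\[
M_i:=\frac1{1-w}\left(\frac2{\sqrt{1-w^2}}+\frac{\kappa_i}{d_{i-1}}\right),\qquad d_i:=\frac{\kappa_i}{2M_i}<d_{i-1}\,.
\]
Let $\delta:=d_2$, and determine $V\in\,]w,1[$ by $(1-V^2)^{-1/2}=\max(M_1,M_2)$. We claim that, for a fixed point,
\begin{equation}\label{claim}
\min_\pm r_i^\pm(\theta_i)\ge d_{i-1}\qquad\Longrightarrow\qquad v_i<V\ \text{ and }\ \min_\pm r_i^\pm>d_i\ \text{ on }[\theta_i,\infty[\,.
\end{equation}
Under the hypothesis, the strict inequalities hold at $\theta_i$. Suppose that one of them fails for the first time at $t^*$. On $[\theta_i,t^*[$ neither cutoff in $H_i$ is active, so \eqref{eom} holds and $E_i^w$ is nonincreasing. By continuity,
\[
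\frac1{\sqrt{1-v_i(t^*)^2}}+\frac{\kappa_i}{2r_i^+(t^*)}+\frac{\kappa_i}{2r_i^-(t^*)}
\le\frac{E_i^w(t^*)}{1-w}\le\frac{E_i^w(\theta_i)}{1-w}\le M_i\,.
\]
The three summands on the left are positive, so each is smaller than $M_i$. The strict inequalities therefore still hold at $t^*$, a contradiction. This proves \eqref{claim}.

For $i=1$ the hypothesis of \eqref{claim} holds because $r_1^\pm(0)=|T^\pm|$. Hence $r_1^\pm>d_1$ on $[0,\infty[$. Since $t_1^\pm(T^+)\ge0$ by \eqref{corners}, it follows that $r_2^\pm(T^+)=r_1^\mp(t_1^\pm(T^+))>d_1$. So \eqref{claim} applies to $i=2$ as well.
\end{proof}

\begin{lemma}\label{lem:cont}
The set $K$ is nonempty, convex, and compact, and $H$ is continuous.
\end{lemma}

\begin{proof}
The set $K$ contains $v^0$ and is convex, closed, uniformly bounded, and equicontinuous. By the Arzel\`a-Ascoli theorem it is compact.

Let $v^\nu\to v$ in $K$, so that also $x^\nu\to x$ locally uniformly. Fix $t$, and let $s_\nu$ and $s$ be the values of $t_j^\pm(t)$ for $v^\nu$ and $v$. Since $\id\mp x_j^\nu$ has slope at least $1-V$, formula \eqref{explicit} gives
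\[
(1-V)|s_\nu-s|\le|x_i^\nu(t)-x_i(t)|+|x_j^\nu(s)-x_j(s)|\longrightarrow0\,.
\]
Thus $x_j^\nu(s_\nu)\to x_j(s)$ and $v_j^\nu(s_\nu)\to v_j(s)$, and so $F_i(v^\nu)(t)\to F_i(v)(t)$. By dominated convergence, $H(v^\nu)\to H(v)$ locally uniformly.
\end{proof}

These facts suffice for part a). For part b), let $(a,b)$ be an arbitrary solution. An equality $a(t)=b(t)$ with $t\ge0$ would force $t_2^\pm=t$ and a vanishing denominator, so $a>b$ on $[0,\infty[$. If $r_i^\pm$ is formed with the times \eqref{times}, then for $t\ge\theta_i$
\[
0<x_i(t)+x_j(t)\le r_i^\pm+|t_j^\pm-t|=r_i^\pm+|r_i^\pm|\,.
\]
Hence $r_i^\pm>0$, and \eqref{signed}-\eqref{explicit} hold for $t\ge\theta_i$.

List the times $T^-<\sigma_0<\tau_0<\sigma_1<\tau_1<\cdots$ as $s_0<s_1<s_2<\cdots$, and put $y_l:=b$ for even $l$ and $y_l:=a$ for odd $l$. Consecutive points $(s_l,y_l(s_l))$ are joined by light rays. For $l\ge1$, the retarded and advanced times in the equation for $y_l$ at time $s_l$ are therefore $s_{l-1}$ and $s_{l+1}$.

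\begin{lemma}\label{lem:reg}
Let either $I_l:=\,]s_l,s_{l+2}[$ for all $l\ge0$, or $I_l:=\,]s_l,\infty[$ for all $l\ge0$. If $b\in C^q(I_0)$ with $q\ge1$, then $y_l\in C^{q+l}(I_l)$ for all $l\ge0$.
\end{lemma}

\begin{proof}
We show by induction on $m\ge1$ that $y_l\in C^{\min(m,q+l)}(I_l)$ for all $l$. There is nothing to prove for $m=1$ or for $l=0$. Assume the claim for $m$, let $l\ge1$, and put $\mu:=\min(m,q+l-1)\ge1$. Then $y_{l-1}$, $y_l$, and $y_{l+1}$ are $C^\mu$ on their respective intervals. By \eqref{explicit}, the delayed times in the equation for $y_l$ are strictly increasing, so they map $I_l$ into $I_{l\pm1}$. By the same formula they are $C^\mu$ on $I_l$. The right-hand side of \eqref{eom} is thus $C^{\mu-1}$ on $I_l$. Hence $y_l\in C^{\mu+1}(I_l)$, and $\mu+1=\min(m+1,q+l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FST}]
a) Take $V$ and $\delta$ from Proposition~\ref{prop:FST}. By Lemma~\ref{lem:cont} and Theorem~\ref{thm:ST}, $H$ has a fixed point. The cutoffs are inactive for it, so on $[\theta_i,\infty[$ the function $v_i$ is $C^1$ and solves \eqref{eom} with $r_i^\pm>0$. Put $a:=x_1|_{[0,\infty[}$ and $b:=-x_2|_{[T^-,\infty[}$. By \eqref{corners} and monotonicity, $t_2^\pm(t)\ge T^-$ for $t\ge0$ and $t_1^\pm(t)\ge0$ for $t\ge T^+$. Thus the equations involve only these restrictions, and $(a,b)$ is the required solution.

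b) We have $\sigma_k=s_{2k+1}$ and $\tau_k=s_{2k+2}$. Lemma~\ref{lem:reg} for the bounded intervals and $q=1+n$ gives the regularity on $]\sigma_k,\sigma_{k+1}[$ and $]\tau_k,\tau_{k+1}[$. For the unbounded intervals and $q=1$, it shows that $a$ is $C^{2k}$ near $\sigma_k\in I_{2k-1}$ for $k\ge1$, and that $b$ is $C^{2k+1}$ near $\tau_k\in I_{2k}$ for $k\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Synge}}\label{sec:Synge}

Both equations are now imposed on all of $\R$. Let $\max(|\dot a_0|,|\dot b_0|)<V<1$ and $\delta>0$, and define $L$ and $F_i$ as before, omitting the advanced terms. Let $K'$ be the set of pairs of $L$-Lipschitz functions $\R\to[-V,V]$ with $v(0)=(\dot a_0,-\dot b_0)$, and fix the primitives by $x(0)=(a_0,-b_0)$. Let $H_i'(v)(t)$ be the point of $[-V,V]$ nearest to
\[
v_i(0)+\int_0^tF_i(v)(s)\,\mathrm ds\,.
\]
The set $K'$ contains a constant pair, and the proof of Lemma~\ref{lem:cont} applies to $H':K'\to K'$. So $H'$ has a fixed point. Since $F_i\ge0$, the components of every fixed point are nondecreasing.

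We denote the distance at equal times by $D:=x_1+x_2$. By \eqref{signed} and the mean value theorem,
\begin{equation}\label{mvt}
D(t)=(1\mp v_j(\xi))\,r_i^\pm(t)\qquad\text{for some }\xi\in\R\,.
\end{equation}
In particular, $r_i^\pm\ge D/2$ wherever $D>0$.

\begin{proposition}\label{prop:Synge}
The cutoffs can be chosen such that every fixed point of $H'$ satisfies $|v_i|<V$ and $r_i^->\delta$ on $\R$ for $i=1,2$.
\end{proposition}

Following \cite{DH}, we estimate the past first and use the result for the future.

\begin{proof}
By \eqref{mvt}, there is a constant $N_0>1$ depending only on the data and the $\kappa_i$ with $E_i^0(0)\le N_0$ for $i=1,2$. Define recursively
\[
w_m:=\sqrt{1-N_m^{-2}}\,,\qquad N_{m+1}:=\frac{2N_m}{1-w_m}\,,
\]
and choose $V\in\,]w_2,1[$ and $0<\delta<\min(\kappa_1,\kappa_2)/N_2$. Where $r_i^->0$, we have
\[
(1-|c|)E_i^0\le E_i^c\le2E_i^0\,,
\]
and $E_i^0\le N_m$ implies $|v_i|\le w_m$ and $r_i^-\ge\kappa_i/N_m$. Let $J_i$ be the maximal open interval around $0$ on which $|v_i|<V$ and $r_i^->\delta$. Equation \eqref{eom} holds on $J_i$, and $E_i^0>N_2$ at any finite endpoint of $J_i$.

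For $t\le0$ we have $t_j^-(t)\le t_j^-(0)<0$, and so $u_i^-\le v_j(0)$. By Lemma~\ref{lem:energy} with $c=-v_j(0)$, the function $E_i^c$ is nondecreasing on $J_i\,\cap\,]-\infty,0]$. Since $|c|\le w_0$, we get $E_i^0\le N_1$ there. Hence $J_i$ contains $]-\infty,0]$, and by monotonicity $v_i\ge-w_1$ on $\R$, for both $i$.

Lemma~\ref{lem:energy} now shows that $E_i^{w_1}$ is nonincreasing on $J_i$. Thus $E_i^0\le N_2$ on $J_i\cap[0,\infty[$, and $J_i=\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Synge}]
With these cutoffs, a fixed point of $H'$ gives a global solution $(a,b)=(x_1,-x_2)$. If $x_1,x_2\in C^m(\R)$ with $m\ge1$, then \eqref{explicit} and \eqref{eom} show that $x_1,x_2\in C^{m+1}(\R)$. So the solution is smooth.
\end{proof}

\section{Proof of Theorem~\ref{thm:toy}}\label{sec:toy}

In our notation, \eqref{toy} becomes
\begin{equation}\label{toy2}
\dot v_i=(1-v_i^2)^{\frac32}\sum_\pm\frac1{(r_i^\pm)^2}\,.
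\end{equation}
We define $H''$ like $H'$, with $L:=2/\delta^2$ and with $F_i$ obtained from \eqref{toy2} by the same cutoff. As before, fixed points exist and have nondecreasing components. Since \eqref{toy} is invariant under $t\mapsto-t$, we may assume $\dot D(0)=\dot a_0-\dot b_0\le0$.

\begin{proposition}\label{prop:toy}
The cutoffs can be chosen such that every fixed point of $H''$ satisfies $|v_1|,|v_2|<V$ and $D>2\delta$ on $\R$.
\end{proposition}

\begin{proof}
Let $2\delta<D(0)$, and let $J$ be the maximal open interval around $0$ on which the asserted inequalities hold. By \eqref{mvt}, equation \eqref{toy2} holds on $J$. It suffices to bound $|v_i|$ away from one and $D$ away from zero on $J$ by constants that depend only on the data. Cutoffs chosen strictly beyond these bounds then force $J=\R$.

As in \cite{DH}, we use the kinetic energy in a moving frame. Let $t_0\in J$ and $c:=v_i(t_0)$. If $\dot D(t_0)\ge0$, monotonicity gives $0\le v_i-c\le\dot D$ for $t\ge t_0$. For such $t$ in $J$,
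\[
\ddt\frac{1-cv_i}{\sqrt{1-v_i^2}}=\sum_\pm\frac{v_i-c}{(r_i^\pm)^2}\le\frac{8\dot D}{D^2}\,,
\]
and therefore
\begin{equation}\label{recede}
\frac{1-|v_i(t_0)|}{\sqrt{1-v_i(t)^2}}\le1+\frac8{D(t_0)}\,,\qquad D(t)\ge D(t_0)\,.
\end{equation}
If $\dot D(t_0)\le0$, time reflection gives \eqref{recede} for $t\le t_0$ in $J$.

Taking $t_0=0$, we obtain $W<1$, depending only on the data, such that $|v_i|\le W$ and $D\ge D(0)$ on $J\,\cap\,]-\infty,0]$. We require $V>W$. Then $J$ contains $]-\infty,0]$, and $v_i\ge-W$ on $\R$.

For $t\ge0$ in $J$, as long as $\dot D\le0$, we have $v_i\le-v_j\le W$. Moreover, $r_1^-\le D/(1-W)$ by \eqref{mvt}. With $2\alpha:=(1-W^2)^{3/2}(1-W)^2$ and $|\dot D|\le2$, this yields
\[
\dot v_1\ge\frac{2\alpha}{D^2}\ge\alpha\ddt\frac1D\,,\qquad\text{so}\qquad\frac1{D(t)}\le\frac1{D(0)}+\frac2\alpha\,.
\]
If the nondecreasing function $\dot D$ vanishes at some $t_0\ge0$ in $J$, these bounds hold up to $t_0$, and \eqref{recede} covers all later times in $J$.
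\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toy}]
By Proposition~\ref{prop:toy} and \eqref{mvt}, a fixed point of $H''$ solves \eqref{toy2} on $\R$ with $r_i^\pm>0$. Smoothness follows as in the proof of Theorem~\ref{thm:Synge}.
\end{proof}

\end{document}
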